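\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}^{d}}
\newcommand{\Rp}{\mathbb{R}_{+}^{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\dw}{\,dw_{\alpha}}

\begin{document}

\subjclass[2020]{42C10 (primary), 42B25 (secondary)}
\keywords{$g$-function, Lusin's area integral, Dunkl harmonic oscillator,
energy inequality, maximal function, $A_p$ weight}

\title[An energy proof of square function bounds]
{On Lusin's area integrals and $g$-functions for the Dunkl harmonic oscillator:
an energy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

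\begin{abstract}
We give a short proof of Szarek's weighted $L^p$ and weak type $(1,1)$ bounds for the
$g$-functions and area integrals of the $\mathbb{Z}_2^d$ Dunkl harmonic oscillator.
It uses one upper bound for the heat kernel, integration by parts and the weighted
maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper revisits the main theorem of Szarek \cite{Sz}, which concerns six kinds of
square functions built from the heat semigroup of the Dunkl harmonic oscillator with
reflection group $\mathbb{Z}_2^d$. The theorem gives weighted $L^p$ and weighted weak
type $(1,1)$ estimates for all of them. It covers Laguerre expansions of convolution
type, and also classical Hermite expansions, whose $g$-functions had been studied by
Thangavelu \cite{T} and by Stempak and Torrea \cite{StTo}, among others.

The proof in \cite{Sz} splits each operator into $2^d$ parity components and shows that
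these are vector-valued Calder\'on-Zygmund operators. This takes a growth estimate and
two smoothness estimates for each of six families of kernels, supported by eleven lemmas.
Nowak, Stempak and Szarek \cite{NSS} later reached higher orders and negative
multiplicities by the same strategy. Dziuba\'nski and Hejna \cite{DH} also use
Calder\'on-Zygmund techniques, for square functions of the Dunkl Laplacian. There are
weighted theories for general semigroups as well, such as that of Gong and Yan \cite{GY}
and the sparse domination of Bailey, Brocchi and Reguera \cite{BBR}, but they have
substantial proofs of their own.

Our argument needs none of these theories. No square function kernel is estimated, and
there is no parity splitting, stopping time, interpolation or extrapolation. All six
operators, all exponents $1\le p<\infty$ and all weights are handled by a single
$L^2$ inequality.

Let us fix the setting. Let $d\ge1$, $\al\in[-1/2,\infty)^d$, and
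\[
dw_\al(x)=\prod_{j=1}^d|x_j|^{2\al_j+1}\,dx,\qquad x\in\RR .
\]
Write $\sigma_j$ for the change of sign of the $j$th coordinate, and call a function
\emph{invariant} if no $\sigma_j$ alters it. The Dunkl operators, the oscillator and
its associated derivatives are
\begin{gather*}
D_jf(x)=\partial_jf(x)+(\al_j+1/2)\frac{f(x)-f(\sigma_jx)}{x_j},\\
L_\al=-\sum_{j=1}^dD_j^2+|x|^2,\qquad
\delta_j=D_j+x_j,\qquad \delta_j^*=-D_j+x_j .
\end{gather*}

The result to be proved is Theorem \ref{main}. We dominate each square function
pointwise by $\G f+Mf$, where $\G$ is a Gaussian version of the classical
$g_\la^*$-function \cite[Chapter IV]{St} and $M$ is a maximal operator. Then we show that
\begin{equation}\label{idea}
\int_{\{Mf\le\la\}}(\G f)^2\,U\dw\lesssim\int\min(Mf,\la)^2\,MU\dw
\end{equation}
for every $U\ge0$ and $\la>0$. For this we differentiate $\int u^2e^{\Psi}\dw$ in time,
where $u$ solves the heat equation with data $f$. The only error term carries the factor
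$\partial_t\Psi+|\nabla\Psi|^2$. The main observation is that an arbitrary weight can be
put into $\Psi$ at no cost. The logarithm of an exponential average of $U$ at scale $r$
is $1/r$-Lipschitz, so subtracting $2t/r^2$ makes the error negative. This property
survives taking the maximum over the scales, and the maximum is at most $\log MU$.

Several ingredients come from earlier work. Energy estimates with weights $e^\Psi$ go
back at least to Aronson \cite{Ar}; see Grigor'yan \cite{Gr} for this integral maximum
principle. Integrating by parts above the set where a maximal function is small is the
method of Fefferman and Stein \cite{FS}. It was recently carried out for the Dunkl
Poisson semigroup, without weights, by Chen, Han, Han, Li and Wu \cite{CHHLW}. Their
paper is the closest to ours in method and, like ours, relies on the invariance of the
cut-off. The pair $(U,MU)$ appears in the $L^2$ inequality of Chang, Wilson and Wolff
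\cite{CWW}, and bilinear bounds like \eqref{bil} below were used by Lerner \cite{Le} to
obtain weighted estimates. We have not seen the above choice of $\Psi$ used for square
functions.

In Section \ref{pre} we state the theorem and derive it from the pointwise domination
and \eqref{idea}. These two estimates are proved in Section \ref{energy}.
Section \ref{ker} verifies the elementary facts about $M$ and the heat kernel that are
used along the way.

Spatial integrals with no indicated domain are over $\RR$, and $\nabla$ is the Euclidean
gradient in the space variable. We put $\Rp=(0,\infty)^d$ and mark restrictions to $\Rp$
by a superscript $+$. The Muckenhoupt classes of the doubling space
$(\Rp,w_\al^+,|\cdot|)$ are denoted by $A_p^{\al,+}$, and $L^p(W)$ abbreviates
$L^p(\RR,Wdw_\al)$. The constants implicit in $\lesssim$ and $\simeq$ depend only on $d$
and $\al$, and on $a$, $p$, $W$ where these occur.

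\section{Preliminaries and statement of results}\label{pre}

Put $N=2d+2\sum_j\al_j$. We quote the following standard facts; see \cite{R}, \cite{NS}
or \cite[Section 2.3]{NSS}. The generalized Hermite functions $h_m$,
$m\in\{0,1,\ldots\}^d$, are real polynomials times $e^{-|x|^2/2}$ and form an orthonormal
basis of $L^2(dw_\al)$. With $e_j$ the coordinate vectors and $c_{m,j}$ certain constants,
\begin{equation}\label{spec}
L_\al h_m=\la_mh_m,\qquad \la_m=2(m_1+\dots+m_d)+N,\qquad
\delta_j^*h_m=c_{m,j}h_{m+e_j}.
\end{equation}
The heat semigroup, determined by $T_th_m=e^{-t\la_m}h_m$, is given by
$T_tf(x)=\int G_t(x,y)f(y)\dw(y)$ and Mehler's formula
\begin{equation}\label{mehler}
G_t(x,y)=\exp\Big(-\frac{\coth 2t}{2}\big(|x|^2+|y|^2\big)\Big)
\prod_{j=1}^d\frac{\I_{\al_j}(x_jy_j/\sinh 2t)}{2(\sinh 2t)^{\al_j+1}}.
\end{equation}
Here $\I_\nu$ is the entire function $z^{-\nu}(I_\nu(z)+I_{\nu+1}(z))$, and $I_\nu$ is
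the modified Bessel function. The same integral defines $T_tf$ on the weighted spaces
below.

The operators $D_j$ act continuously on the Schwartz class. Moreover,
\begin{equation}\label{parts}
\int\psi\,D_j\varphi\dw=-\int\varphi\,D_j\psi\dw
\end{equation}
if $\varphi,\psi$ are locally Lipschitz and decay rapidly together with their gradients.
Indeed, let $\omega$ be the part of $\varphi\psi$ that is odd in $x_j$. The part of
$\psi D_j\varphi+\varphi D_j\psi$ that is even in $x_j$ equals
$|x_j|^{-2\al_j-1}\partial_j(|x_j|^{2\al_j+1}\omega)$, and so has $w_\al$-integral zero.

Throughout, $u(t,x)=T_tf(x)$. Let $V_r(x)=w_\al(x+(-r,r)^d)$. For a function $h$ on
$(0,\infty)\times\RR$ set
\[
g[h](x)^2=\int_0^\infty|h(t,x)|^2\,dt,\qquad
S[h](x)^2=\int_0^\infty\!\int_{|y-x|<\sqrt t}|h(t,y)|^2\,
\frac{dw_\al(y)\,dt}{V_{\sqrt t}(x)}.
\]
The square functions of \cite{Sz} are, for $j=1,\ldots,d$,
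\begin{equation}\label{six}
\begin{aligned}
g_V(f)&=g[\sqrt t\,\partial_tu],\quad& g_H^j(f)&=g[\delta_ju],\quad&
g_{H,*}^j(f)&=g[\delta_j^*u],\\
S_V(f)&=S[\sqrt t\,\partial_tu],& S_H^j(f)&=S[\delta_ju],&
S_{H,*}^j(f)&=S[\delta_j^*u].
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{Sz}}]\label{main}
Let $\al\in[-1/2,\infty)^d$ and $1\le p<\infty$, and let $W$ be an invariant weight with
$W^+\in A_p^{\al,+}$. If $p>1$, every operator in \eqref{six} is bounded on $L^p(W)$.
If $p=1$, every one of them is bounded from $L^1(W)$ to $L^{1,\infty}(W)$.
\end{thm}

We measure distances between orbits. With $\bar x=(|x_1|,\ldots,|x_d|)$, let
\[
\rho(x,y)=|\bar x-\bar y|\le|x-y|,\qquad
v_r(x)=r^d\prod_{j=1}^d(r^2+x_j^2)^{\al_j+1/2}.
\]
Comparing balls with cubes and integrating in each variable gives
\begin{equation}\label{vol1}
v_r(x)\simeq V_r(x)\simeq w_\al(\{y:\rho(x,y)<r\}).
\end{equation}
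Directly from the definition, for $0<r\le R$,
\begin{equation}\label{vol2}
v_r(x)\le v_R(x)\le(R/r)^Nv_r(x),\qquad v_r(x)\le\big(1+\rho(x,y)/r\big)^Nv_r(y).
\end{equation}
Define exponential averages, their maximal function, and Gaussians with parameter $a>0$:
\[
\A_rf(x)=\int e^{-\rho(x,y)/r}|f(y)|\,\frac{dw_\al(y)}{v_r(y)},\qquad
Mf=\sup_{r>0}\A_rf,\qquad
\Gamma_t^a(x,y)=\frac{e^{-a\rho(x,y)^2/t}}{v_{\sqrt t}(x)}.
\]
The functions $\A_rf$ are invariant, and the triangle inequality for $\rho$ gives
\begin{equation}\label{harnack}
\A_rf(y)\le e^{\rho(x,y)/r}\A_rf(x).
\end{equation}
Since $(1+s)^Ne^{-as^2}\lesssim e^{-s}$ for $s\ge0$, it follows from \eqref{vol2} that
\begin{equation}\label{GA}
\int\big(\Gamma_t^a(x,y)+\Gamma_t^a(y,x)\big)|f(y)|\dw(y)\lesssim\A_rf(x),
\qquad\sqrt t\le r\le2\sqrt t .
\end{equation}

The next two lemmas are proved in Section \ref{ker}, independently of
Section \ref{energy}.

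\begin{lem}\label{max}
We have $M1\lesssim1$. Let $p$ and $W$ be as in Theorem \ref{main}. If $p>1$, then $M$
is bounded on $L^p(W)$. If $p=1$, then $M$ is bounded from $L^1(W)$ to
$L^{1,\infty}(W)$, and $MW\lesssim W$ a.e.
\end{lem}

Call $f$ \emph{admissible} if it is real-valued and $Mf\not\equiv\infty$. By
Lemma \ref{max}, every real $f\in L^p(W)$ is admissible.

\begin{lem}\label{heat}
\emph{(a)} With $\eta_t(x)=\exp(-\frac t2-\frac14|x|^2\tanh t)\le1$, we have
\[
|G_t(x,y)|\lesssim\eta_t(x)\,\Gamma_t^{1/10}(x,y).
\]

\emph{(b)} If $f$ is admissible, then $u$ is smooth, and $u$ and all its derivatives
decay rapidly in $x$, locally uniformly in $t>0$. Writing $u(t)=u(t,\cdot)$, we have
\begin{equation}\label{ident}
\partial_tu=-L_\al u,\qquad (\partial_tu)(2t)=T_t[\partial_tu(t)],\qquad
\delta_ju(2t)=e^{-2t}T_t[\delta_ju(t)].
\end{equation}
\end{lem}

For admissible $f$ we consider the energy densities
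\[
E_0=u^2,\qquad E_1=\sum_{j=1}^d(D_ju)^2+|y|^2u^2,\qquad E_2=(\partial_tu)^2,
\]
as functions of $(t,y)$, and the square function
\[
\G_af(x)=\bigg(\int_0^\infty\!\int E_1(t,y)\,\Gamma_t^a(x,y)\dw(y)\,dt\bigg)^{1/2}.
\]
Theorem \ref{main} rests on the following two results.

\begin{pro}\label{dom}
Let $\mathcal S$ be any operator in \eqref{six} and let $f$ be admissible. Then
$\mathcal S(f)\lesssim\G_{1/20}f+Mf$ at every point of $\RR$.
\end{pro}

\begin{thm}\label{key}
Fix $a>0$. For all admissible $f$, all measurable $U\ge0$ and all $\la>0$,
\[
\int_{\{Mf\le\la\}}(\G_af)^2\,U\dw\lesssim\int\min(Mf,\la)^2\,MU\dw .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By sublinearity we may take $f$ real. By Proposition \ref{dom} and Lemma \ref{max}, it
suffices to treat $\G=\G_{1/20}$. Split $\{\G f>\la\}$ according to whether $Mf>\la$ or
$Mf\le\la$, and on the second part use Chebyshev's inequality and Theorem \ref{key}.
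This gives
\begin{equation}\label{dist}
\int_{\{\G f>\la\}}U\dw\lesssim\int\min(Mf/\la,1)^2\,(U+MU)\dw .
\end{equation}

If $p=1$, take $U=W$. By Lemma \ref{max}, the right-hand side is at most a constant times
\[
\int\min(Mf/\la,1)^2\,W\dw=\frac2{\la^2}\int_0^\la s\int_{\{Mf>s\}}W\dw\,ds
\lesssim\frac{\|f\|_{L^1(W)}}{\la}.
\]

If $p>1$, integrate \eqref{dist} in $\la$. As $\int_0^\infty\min(s/\la,1)^2\,d\la=2s$,
we get
\begin{equation}\label{bil}
\int\G f\cdot U\dw\lesssim\int Mf\cdot(U+MU)\dw .
\end{equation}
Let $p'=p/(p-1)$. The weight $W'=W^{1-p'}$ is invariant, and $(W')^+\in A_{p'}^{\al,+}$.
By H\"older's inequality and Lemma \ref{max}, the right-hand side of \eqref{bil} is
$\lesssim\|f\|_{L^p(W)}\|U\|_{L^{p'}(W')}$. Duality now gives
$\|\G f\|_{L^p(W)}\lesssim\|f\|_{L^p(W)}$.
\end{proof}

\begin{rem}
Applied to functions that are even or odd in each variable, Theorem \ref{main} gives the
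Laguerre-type bounds of \cite[Theorem 2.2]{Sz}. The Calder\'on-Zygmund property of those
operators \cite[Theorem 2.3]{Sz}, an intermediate step there, is neither used nor
reproved here. We also do not treat the extensions obtained in \cite{NSS}.
\end{rem}

\section{Weighted $L^2$ estimate and pointwise domination}\label{energy}

Fix an admissible $f$. Theorem \ref{key} comes from the case $i=0$ of the following
lemma, and Proposition \ref{dom} from the case $i=1$.

\begin{lem}\label{en}
Let $\Psi(t,y)$ be real, locally Lipschitz on $(0,\infty)\times\RR$ and invariant in $y$.
Suppose that $e^\Psi$, $\partial_t\Psi$ and $\nabla\Psi$ grow at most polynomially in
$y$, locally uniformly in $t$. Then the functions $J_i(t)=\int E_ie^\Psi\dw$ are locally
absolutely continuous, and for a.e.\ $t>0$
\begin{equation}\label{enineq}
J_i'(t)+J_{i+1}(t)\le\int E_i\,\big(\partial_t\Psi+|\nabla\Psi|^2\big)e^\Psi\dw,
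\qquad i=0,1.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{heat} (b) and Fubini's theorem, $J_i$ is locally absolutely continuous with
$J_i'=\int(\partial_tE_i+E_i\partial_t\Psi)e^\Psi\dw$. Let $h$ be a Schwartz function.
Since $\Psi$ is invariant, $D_j(he^\Psi)=(D_jh+h\,\partial_j\Psi)e^\Psi$. Hence the
equation $\partial_tu=-L_\al u$ and \eqref{parts} give
\[
\int\Big(h\,\partial_tu+\sum_jD_ju\,D_jh+|y|^2uh\Big)e^\Psi\dw
=-\int h\sum_jD_ju\,\partial_j\Psi\;e^\Psi\dw .
\]
Take $h=u$ if $i=0$, and $h=\partial_tu$ if $i=1$. In both cases the bracket on the left
equals $\frac12\partial_tE_i+E_{i+1}$, and $h^2\sum_j(D_ju)^2\le E_iE_{i+1}$. Therefore
\[
\int(\partial_tE_i+2E_{i+1})e^\Psi\dw
\le2\int\sqrt{E_iE_{i+1}}\,|\nabla\Psi|e^\Psi\dw
\le\int\big(E_{i+1}+E_i|\nabla\Psi|^2\big)e^\Psi\dw .
\]
Subtract $J_{i+1}$ and add $\int E_i\,\partial_t\Psi\,e^\Psi\dw$ on both sides.
\end{proof}

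\begin{proof}[Proof of Theorem \ref{key}]
We may assume that $F=\{Mf\le\la\}$ is nonempty and that $U$ is not zero a.e. By monotone
convergence we may also assume that $U$ is bounded, so that
$0<\A_rU\le MU\lesssim\|U\|_\infty$. Put $b=a/2$ and $\rho_F(y)=\inf_{x\in F}\rho(x,y)$.
The function $\rho_F$ is invariant and $1$-Lipschitz. For $n\ge1$ define
\[
\psi_n(t,y)=\max_{k\in\mathbb Z,\ |k|\le n}\Big(\log\A_{2^k}U(y)-\frac{2t}{4^k}\Big),
\qquad \Psi_n(t,y)=\psi_n(t,y)-\frac{b\rho_F(y)^2}{t}.
\]
These functions increase with $n$, and $e^{\psi_n}\le MU$.

\textbf{Step 1: $e^{\Psi_n}$ is large enough.}
Given $t$, choose $k$ with $\sqrt t\le2^k<2\sqrt t$. By \eqref{GA},
\begin{align*}
\int_F\Gamma_t^a(x,y)U(x)\dw(x)
&\le e^{-b\rho_F(y)^2/t}\int\Gamma_t^b(x,y)U(x)\dw(x)\\
&\lesssim e^{-b\rho_F(y)^2/t}\A_{2^k}U(y)\le e^2\lim_ne^{\Psi_n(t,y)}.
\end{align*}
So, by Tonelli's theorem and monotone convergence,
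\begin{equation}\label{step1}
\int_F(\G_af)^2\,U\dw\lesssim\lim_n\int_0^\infty\!\int E_1e^{\Psi_n}\dw\,dt .
\end{equation}

\textbf{Step 2: the weight produces no error.}
By \eqref{harnack}, $\log\A_{2^k}U$ is $2^{-k}$-Lipschitz. Thus each function $\psi$
under the maximum is Lipschitz and satisfies $\partial_t\psi+2|\nabla\psi|^2\le0$ a.e.
The same holds for $\psi_n$. Indeed, at a point where $\psi_n$ and these finitely many
functions are all differentiable, $\psi_n$ has the same first derivatives as any of them
that attains the maximum. Consequently $\Psi_n$ meets the hypotheses of Lemma \ref{en},
and a.e.
\begin{equation}\label{step2}
\partial_t\Psi_n+|\nabla\Psi_n|^2
\le\partial_t\psi_n+2|\nabla\psi_n|^2+(b+8b^2)\frac{\rho_F^2}{t^2}
\le(b+8b^2)\frac{\rho_F^2}{t^2}.
\end{equation}

\textbf{Step 3: integration in time.}
Let $f_\la=\min(Mf,\la)$. Lemma \ref{heat} (a), \eqref{GA}, and \eqref{harnack} with
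$x\in F$ show that
\[
|u(t)|\lesssim\A_{\sqrt t}f\le\min\big(Mf,\la e^{\rho_F/\sqrt t}\big)
\le f_\la\,e^{\rho_F/\sqrt t}.
\]
Since $e^{2s-bs^2}\lesssim e^{-bs^2/2}$, it follows that
\begin{equation}\label{step3}
E_0e^{\Psi_n}\lesssim f_\la^2\,MU\,e^{-b\rho_F^2/(2t)}.
\end{equation}
Integrate \eqref{enineq}, with $i=0$ and $\Psi=\Psi_n$, over $\varepsilon<t<R$, and
discard $J_0(R)\ge0$. By \eqref{step2} and \eqref{step3},
\begin{align*}
\int_\varepsilon^R\!\int E_1e^{\Psi_n}\dw\,dt
&\le J_0(\varepsilon)
+(b+8b^2)\int_0^\infty\!\int E_0e^{\Psi_n}\frac{\rho_F^2}{t^2}\dw\,dt\\
&\lesssim\int f_\la^2\,MU\,
\bigg(1+\int_0^\infty\frac{\rho_F^2}{t^2}\,e^{-b\rho_F^2/(2t)}\,dt\bigg)\dw .
\end{align*}
The inner integral equals $2/b$ where $\rho_F>0$, and $0$ elsewhere. The constants do not
depend on $\varepsilon$, $R$ or $n$. Let $\varepsilon\to0$ and $R\to\infty$, and use
\eqref{step1}.
\end{proof}

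\begin{proof}[Proof of Proposition \ref{dom}]
Fix $x$, let $a=1/10$, and write $\rho=\rho(x,y)$ and
\[
\|h\|_x^2=\int_0^\infty\!\int h(t,y)^2\,\Gamma_t^a(x,y)\dw(y)\,dt .
\]
We claim that
\begin{equation}\label{claim}
\|\delta_ju\|_x+\|\delta_j^*u\|_x+\|\sqrt t\,\partial_tu\|_x\lesssim\G_{a/2}f(x).
\end{equation}
For the first two terms this follows from $(\delta_ju)^2+(\delta_j^*u)^2\le2E_1$. For the
third, apply Lemma \ref{en} with $i=1$ and $\Psi(t,y)=\log\Gamma_t^a(x,y)$. As
$v_{\sqrt t}(x)$ increases with $t$,
\[
\partial_t\Psi+|\nabla\Psi|^2\le(a+4a^2)\rho^2/t^2\le\rho^2/t^2 .
\]
Multiply \eqref{enineq} by $t-\varepsilon$ and integrate over $(\varepsilon,R)$. Since
$\int_\varepsilon^R(t-\varepsilon)J_1'\,dt\ge-\int_\varepsilon^RJ_1\,dt$, we obtain
\[
\int_\varepsilon^R(t-\varepsilon)J_2(t)\,dt
\le\int_0^\infty\!\int E_1\Big(1+\frac{\rho^2}t\Big)\Gamma_t^a(x,y)\dw(y)\,dt
\lesssim\G_{a/2}f(x)^2 .
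\]
Letting $\varepsilon\to0$ and $R\to\infty$ proves \eqref{claim}.

\textbf{Case 1: the area integrals.}
If $|y-x|<\sqrt t$, then $1/V_{\sqrt t}(x)\lesssim\Gamma_t^a(x,y)$ by \eqref{vol1}. Hence
$S[h](x)\lesssim\|h\|_x$ for every $h$, and \eqref{claim} applies.

\textbf{Case 2: $g_V$ and $g_H^j$.}
Let $h=\sqrt t\,\partial_tu$ or $h=\delta_ju$. By \eqref{ident},
$|h(2t,x)|\le\sqrt2\,|T_t[h(t)](x)|$. Also $\int\Gamma_t^a(x,y)\dw(y)\lesssim1$, by
\eqref{GA} and $M1\lesssim1$. So Lemma \ref{heat} (a) and the Cauchy-Schwarz inequality
give
\[
h(2t,x)^2\lesssim\int h(t,y)^2\,\Gamma_t^a(x,y)\dw(y).
\]
Integrating in $t$ we get $g[h](x)\lesssim\|h\|_x$, and \eqref{claim} applies again.

\textbf{Case 3: $g_{H,*}^j$.}
Since $\delta_j^*=2x_j-\delta_j$, it remains to bound $g[x_ju]$. Lemma \ref{heat} (a) and
\eqref{GA} give $|u(t,x)|\lesssim\eta_t(x)Mf(x)$. As $\tanh t\ge\frac12\min(t,1)$,
\[
\int_0^\infty|x|^2\eta_t(x)^2\,dt
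\le\int_0^1|x|^2e^{-t|x|^2/4}\,dt+|x|^2e^{-|x|^2/4}\int_1^\infty e^{-t}\,dt\lesssim1 .
\]
Thus $g[x_ju](x)\lesssim Mf(x)$.
\end{proof}

\section{Kernel estimates}\label{ker}

It remains to prove Lemmas \ref{max} and \ref{heat}. For the first we use Muckenhoupt's
theorem on spaces of homogeneous type; see \cite{Ca} and \cite[Chapter I]{ST}. It says
that the Hardy-Littlewood maximal operator $M^+$ of $(\Rp,w_\al^+,|\cdot|)$ is bounded on
$L^p(W^+dw_\al^+)$ when $W^+\in A_p^{\al,+}$ and $1<p<\infty$, and is of weak type $(1,1)$
with respect to $W^+dw_\al^+$ when $W^+\in A_1^{\al,+}$. In the latter case
$M^+W^+\lesssim W^+$ a.e., by the definition of $A_1^{\al,+}$.

\begin{proof}[Proof of Lemma \ref{max}]
If $\rho(x,y)<2^kr$ with $k\ge0$, then $v_{2^kr}(x)\le2^{(k+1)N}v_r(y)$ by \eqref{vol2}.
Splitting into dyadic annuli therefore gives
\[
\A_rf(x)\lesssim\sum_{k\ge0}\frac{2^{kN}\exp(-2^{k-1})}{v_{2^kr}(x)}
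\int_{\rho(x,y)<2^kr}|f(y)|\dw(y).
\]
By \eqref{vol1} this yields $M1\lesssim1$, and $Mf(x)\lesssim M^+f^\sharp(\bar x)$ whenever
$\bar x\in\Rp$. Here $f^\sharp(y)$ is the sum of $|f|$ over the $2^d$ points
$(\pm y_1,\ldots,\pm y_d)$. Since $Wdw_\al$ is invariant,
$\|f^\sharp\|_{L^p(W^+dw_\al^+)}\simeq\|f\|_{L^p(W)}$ and $W^\sharp=2^dW^+$. The remaining
assertions now follow from those for $M^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heat}]
Let $\nu\ge-1/2$. The Taylor coefficients of $\I_\nu$ are positive, and
$I_\nu(r)\sim e^r/\sqrt{2\pi r}$ as $r\to\infty$; see \cite[Chapter 5]{Leb}. Hence
\begin{equation}\label{bessel}
|\I_\nu(z)|\le\I_\nu(|z|)\le C_\nu(1+|z|)^{-\nu-1/2}e^{|z|},\qquad z\in\mathbb C .
\end{equation}

(a) Write $s=\sinh2t$ and $\rho=\rho(x,y)$. By \eqref{mehler} and \eqref{bessel},
\[
|G_t(x,y)|\lesssim e^{-Q}\prod_{j=1}^ds^{-1/2}(s+|x_jy_j|)^{-\al_j-1/2},\qquad
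Q=\frac{(|x|^2+|y|^2)\cosh2t-2\,\bar x\cdot\bar y}{2s}.
\]
Since $0\le2\,\bar x\cdot\bar y\le|x|^2+|y|^2$, we have both
\begin{equation}\label{Q}
Q\ge\frac{\coth2t}2\,\rho^2\ge\frac{\rho^2}{4t}\qquad\text{and}\qquad
Q\ge\frac{\tanh t}2\big(|x|^2+|y|^2\big).
\end{equation}
Further, $s=2\sinh t\cosh t\ge te^t$ and
$t+x_j^2\le t+2|x_jy_j|+\rho^2\le(t+|x_jy_j|)(2+\rho^2/t)$. So the product over $j$ is at
most $e^{-t/2}(2+\rho^2/t)^N/v_{\sqrt t}(x)$. Averaging the two bounds in \eqref{Q}, we
conclude that
\[
|G_t(x,y)|\lesssim\eta_t(x)\,\frac{(2+\rho^2/t)^Ne^{-\rho^2/(8t)}}{v_{\sqrt t}(x)}
\lesssim\eta_t(x)\,\Gamma_t^{1/10}(x,y).
\]

(b) By \eqref{bessel} and Cauchy's inequalities, every derivative of $\I_\nu$ is
$O(e^{|z|})$. Let $t$ range over a compact subset of $(0,\infty)$. Then each derivative of
$G_t(x,y)$ in $(t,x)$ is bounded by $e^{-Q}$ times a polynomial in $|x|+|y|$. By \eqref{Q}
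it is $O(e^{-c|x|^2-c|y|^2})$ for some $c>0$. For admissible $f$ we have
$\A_1f(0)<\infty$ by \eqref{harnack}, and so $\int e^{-c|y|^2}|f(y)|\dw(y)<\infty$.
Differentiation under the integral sign gives the smoothness and decay of $u$.

Write $\langle h,h_m\rangle=\int h\,h_m\dw$. Fubini's theorem and the symmetry of $G_t$
give $\langle u(t),h_m\rangle=e^{-t\la_m}\langle f,h_m\rangle$. In particular the integral
and series definitions of $T_tf$ agree. By \eqref{spec} and \eqref{parts},
\begin{align*}
\langle\partial_tu(t),h_m\rangle
&=-\la_me^{-t\la_m}\langle f,h_m\rangle=-\langle L_\al u(t),h_m\rangle,\\
\langle\delta_ju(t),h_m\rangle
&=c_{m,j}\,e^{-t(\la_m+2)}\langle f,h_{m+e_j}\rangle .
\end{align*}
Thus the two sides of each identity in \eqref{ident} are Schwartz functions with the same
coefficients in the basis $\{h_m\}$, and so they coincide.
\end{proof}

\end{document}
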